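\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gt}{g_{\mathrm{top}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[Lens space surgeries and topological four-genera]
{Lens space surgeries and topological four-genera of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $r$-surgery on a hyperbolic knot $K$ in the $3$-sphere is a lens
space. Goda and Teragaito bounded $|r|$ in terms of the Seifert genus of $K$.
We replace the Seifert genus by the topological four-genus $\gt$ and find the
optimal bound: $|r|\le \frac92\gt$, unless $K$ is the $(-2,3,7)$-pretzel knot or its
mirror image and $|r|=19$. Equality holds for infinitely many hyperbolic knots.
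Up to an additive constant, the bound extends to knots in arbitrary homology
spheres, under a necessary homological condition.
\end{abstract}

\maketitle

\section{Introduction}

Berge \cite{Be} constructed twelve families of knots in $S^3$ with integral lens space
surgeries. Whether there are any others remains open.
Greene \cite{Gr} proved that any such surgery agrees with one of Berge's in the
resulting lens space, in the homology class of the dual knot, and in knot Floer homology.

Let $K$ be a hyperbolic knot in $S^3$ of Seifert genus $g$, and write $K(r)$ for the
result of $r$-surgery on $K$. Suppose that $K(r)$ is a lens space. (We do not count
$S^3$ or $S^2\times S^1$ as lens spaces.) Then $r$ is an integer \cite{CGLS}, and
$|r|$ is the order of $\pi_1K(r)$.
Goda and Teragaito \cite[Theorem 1.1]{GT} showed that $|r|\le 12g-7$.
Rasmussen \cite{Ra} lowered this to $4g+3$, and the bound $4g-1$ follows from the work
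of Baker \cite{Ba}; see also \cite{Ni2} and \cite{SS}.
The best bound in the literature, as far as we know, is $|r|\le 3g+4$, due to
Baker, Kegel and McCoy \cite[Corollary 1.13]{BKM}.
Saito \cite{Sa} found infinitely many hyperbolic examples with $r=3g+3$, so the coefficient
of $g$ cannot be lowered further.

In this paper we strengthen the theorem of Goda and Teragaito by replacing $g$ with a smaller
invariant. The smooth four-genus gives nothing new, since it equals $g$ for these
knots \cite{OS}. We use the \textit{topological four-genus} $\gt$, the least genus of a
locally flat oriented surface in $B^4$ bounded by $K$.
It can be much smaller than $g$. For instance, for torus knots with both parameters large,
$\gt/g$ is asymptotically at most $14/27$ \cite{BBL}.

\begin{theorem}\label{main}
Let $K$ be a hyperbolic knot in $S^3$ such that $K(r)$ is a lens space. Then
\[
|r|\le \tfrac92\,\gt(K),
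\]
unless $K$ is the $(-2,3,7)$-pretzel knot or its mirror image and $|r|=19$.
\end{theorem}

The inequality is best possible, and the exception is necessary.

\begin{theorem}\label{sharp}
For every $j\ge 2$ there is a hyperbolic knot $K_j$ in $S^3$ such that $K_j(9j)$ is a lens
space and $\gt(K_j)=2j$. The knot $K_2$ is the $(-2,3,7)$-pretzel knot.
\end{theorem}

Theorem \ref{main} does not formally contain the bound $3g+4$. It is the stronger of the
two whenever $\gt\le (2g+2)/3$.

Hyperbolic knots of genus one have no lens space surgeries \cite[Theorem 1.2]{GT}.
Schmalian and Sivek \cite[Theorem 1.2]{SS} recently showed that, up to mirror image, the
pretzel knot above is the only hyperbolic knot with $g\le 5$ which has one.
Using their result, we obtain a topological counterpart.

\begin{theorem}\label{small}
A hyperbolic knot in $S^3$ with $\gt\le 4$ has a lens space surgery if and only if it
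is the $(-2,3,7)$-pretzel knot or its mirror image.
\end{theorem}

The coefficient $9/2$ does not depend on the ambient manifold. For a knot in an integral
homology sphere $Y$, define $\gt$ by means of surfaces in the contractible topological
$4$-manifold bounded by $Y$ \cite{FQ}.

\begin{theorem}\label{general}
Let $K$ be a knot in an integral homology sphere, and let $r$ be an integer such that
$K(r)$ is a lens space. Suppose that the meridian of $K$ is not homologous in $K(r)$ to the
core of a Heegaard solid torus, with either orientation. Then $|r|\le \frac92\gt(K)+9$.
\end{theorem}

The trivial knot shows that the hypothesis on the meridian cannot be dropped.
We do not know whether the additive constant $9$ is optimal.

The proofs compare two formulas for the Casson--Gordon invariants of $K(r)$.
Both are classical, as is their evaluation for lens spaces by counting lattice
points \cite{APS,CG1,CG2}. Rasmussen \cite{Ra} made an analogous comparison using
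Heegaard Floer correction terms and the Casson--Walker invariant.
Exceptional slopes were related to the signature by Davies, Juh\'asz, Lackenby and
Toma\v{s}ev \cite{DJLT}, with an error term which depends on the volume and the
injectivity radius of the knot complement.

In Section 2 we derive a recursion for the signatures of $K$ at the $r$-th roots of unity.
Section 3 deduces Theorem \ref{general} from it, without Floer homology.
In Sections 4 and 5 we apply the recursion to each homology class allowed by Greene's theorem
and prove Theorem \ref{main}. The knot itself is never assumed to be a Berge knot.
Section 6 contains the proofs of Theorems \ref{sharp} and \ref{small}.

\section{Preliminaries}

Let $K$ be a knot in an integral homology sphere $Y$, and let $K(r)$ be a lens space with $r$
an integer. Reversing the orientation of $Y$ if necessary, we assume $r\ge 2$.
Let $\mu$ be the meridian of $K$, let $U$ be the trivial knot in $S^3$, and put
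$\zeta=\exp(2\pi\sqrt{-1}/r)$.

Orient the unit sphere in $\mathbb{C}^2$ so that its quotient by
$(z,w)\mapsto(\zeta z,\zeta w)$ is $U(r)$. As an oriented manifold, $K(r)$ is the
quotient by an action in which $\mu$ acts as
\[
(z,w)\mapsto(\zeta^{\alpha}z,\zeta^{\beta}w).
\]
The two Heegaard cores $c_1,c_2$ satisfy $[\mu]=\alpha[c_1]=\beta[c_2]$.
Hence the self-linking number of $\mu$ is $\alpha\beta$ times that of the meridian in $U(r)$.
On the other hand, the self-linking number of the meridian after $r$-surgery does not depend on
the knot. Therefore
\[
\alpha\beta\equiv 1 \pmod r.
\]
An integer $n$ with $0<n<r$ is called a \textit{parameter} if $n\equiv\pm\alpha$ or
$n\equiv\pm\beta\pmod r$. Parameters are prime to $r$, and they are permuted by negation and
inversion modulo $r$. The hypothesis of Theorem \ref{general} says that $1$ is not a parameter.

Let $\Delta_K$ be the Alexander polynomial and $\sigma_K$ the Levine--Tristram signature function,
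with the convention that the right-handed trefoil has signature $-2$. Define
\[
h(0)=0,\qquad h(j)=-\tfrac12\,\sigma_K(\zeta^j)\quad(0<j<r),\qquad \hh=\max_j h(j).
\]
Note that $h(r-j)=h(j)$ for $0<j<r$.

\begin{lemma}\label{genus}
If $|\omega|=1$ and $\Delta_K(\omega)\ne0$, then $|\sigma_K(\omega)|\le 2\gt(K)$.
Each $h(j)$ is an integer, and $\hh\le\gt(K)$.
\end{lemma}

\begin{proof}
The first assertion is standard \cite{Ta,Po}, and its usual proof applies in $Y$.
Namely, the union of a Seifert surface of genus $g$ and a locally flat surface of genus $\gt$
bounds a $3$-manifold, by topological transversality \cite{FQ}. So the Seifert form vanishes on
a subspace of dimension at least $g-\gt$, and this bounds the signature of the nondegenerate
hermitian form at $\omega\ne1$.

The $r$-fold cover $S^3$ of $K(r)$ is obtained by $1$-surgery on the null-homologous branch knot in the
$r$-fold cyclic branched cover of $K$. Thus the branched cover is a homology sphere,
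and $\Delta_K(\zeta^j)\ne 0$ for all $j$. It follows that $\sigma_K(\zeta^j)$ is even, and that
the first assertion applies to it.
\end{proof}

\begin{lemma}\label{rec}
Let $n$ be a parameter. If $0\le j<j+n<r$, then
\begin{equation}\label{step}
h(j+n)=h(j)+n-1-\Bigl\lfloor \frac{jn}{r}\Bigr\rfloor-\Bigl\lfloor \frac{(j+n)n}{r}\Bigr\rfloor .
\end{equation}
Consequently, if $0<bn<r$, then
\begin{equation}\label{sum}
h(bn)=b(n-1)-2\sum_{i=1}^{b-1}\Bigl\lfloor \frac{in^2}{r}\Bigr\rfloor
-\Bigl\lfloor \frac{bn^2}{r}\Bigr\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(j)$ be minus the Casson--Gordon invariant of $K(r)$ for the character
$\mu\mapsto\zeta^j$. The surgery formula \cite[Lemma 3.1]{CG1} reads
\begin{equation}\label{surgery}
\rho(j)=\frac{2j(r-j)}{r}-1-2h(j)\qquad(0<j<r).
\end{equation}
It is stated there for $Y=S^3$. For general $Y$, replace $B^4$ in its proof by a smooth
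simply connected $4$-manifold bounded by $Y$. The signature of this manifold is added to
both the ordinary and the eigenspace signatures, and so it cancels.

The $G$-signature theorem (see \cite[Proposition 2.12]{APS}) gives
\begin{equation}\label{cot}
\rho(j)=\frac1r\sum_{i=1}^{r-1}\cot\frac{\pi\alpha i}{r}\,\cot\frac{\pi\beta i}{r}\,
\Bigl(1-\cos\frac{2\pi ij}{r}\Bigr).
\end{equation}
The overall sign here is fixed by the case $K=U$, in which both formulas give $2j(r-j)/r-1$.

The sum is unchanged when $\alpha$ and $\beta$ are interchanged or are both negated.
So we may assume that $\alpha=n$. Let $((x))=x-\lfloor x\rfloor-\frac12$ for
$x\notin\mathbb{Z}$, and $((x))=0$ for $x\in\mathbb{Z}$. We use the identities
\[
\cot\frac{\theta}{2}\,\bigl(\cos x-\cos(x+\theta)\bigr)=\sin x+\sin(x+\theta),
\]
\[
\frac1r\sum_{i=1}^{r-1}\cot\frac{\pi\beta i}{r}\,\sin\frac{2\pi ij}{r}=-2\,((jn/r)).
\]
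The second is the finite Fourier expansion of the sawtooth function, together with
$n\beta\equiv1\pmod r$. They show that
\[
\rho(j+n)-\rho(j)=-2\,((jn/r))-2\,(((j+n)n/r)).
\]
Substituting \eqref{surgery}, or $\rho(0)=0$ when $j=0$, we obtain \eqref{step}.
Summation gives \eqref{sum}.
\end{proof}

For knots in $S^3$, the possible parameters were determined by Greene.
We quote Berge's list from \cite[Section 1.2]{Gr}. There, type VI is contained in type V, and
types XI and XII are obtained from IX and X by allowing $k$ to be negative.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Gr}}]\label{list}
Suppose that $Y=S^3$. Then there is a Berge knot with the same slope $r$ and the same parameters
as $K$, and it has the same genus and Alexander polynomial as $K$.
In particular, for some integer $k$ congruent modulo $r$ to a parameter, one of the following holds.
Here $l,d,e$ are positive integers, $\eta=\pm1$, and $k>0$ except possibly in the last line.

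\smallskip
\begin{tabular}{ll}
\textup{I, II:} & $r=kl\pm1$, where $\gcd(k,l)\le2$.\\
\textup{III:} & $r\equiv\pm(2k-\eta)d\pmod{k^2}$, where $de=k+\eta$, $e$ odd.\\
\textup{IV:} & $r\equiv\pm(k-\eta)d\pmod{k^2}$, where $de=2k+\eta$.\\
\textup{V:} & $r\equiv\pm(k+\eta)d\pmod{k^2}$, where $de=k+\eta$, $d$ odd.\\
\textup{VII, VIII:} & $k^2+k+1\equiv0$ or $k^2-k-1\equiv0\pmod r$.\\
\textup{IX, X:} & $11r=2k^2+k+1$, where $k\equiv2$ or $3\pmod{11}$.
\end{tabular}
\end{theorem}

The Berge knot in this theorem is determined by $r$ and the parameters, because its dual is the
unique simple knot in its homology class \cite{Be}.

\begin{lemma}\label{not12}
If $K$ is a hyperbolic knot in $S^3$, then neither $1$ nor $2$ is a parameter.
\end{lemma}

\begin{proof}
If $1$ is a parameter, then the Berge knot is trivial, and so $g=0$.
If $2$ is a parameter, write $r=2q\pm1$ with $q$ odd. The Berge knot is the $(2,q)$-torus knot.
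Hence $r\ge 2q-1=4g+1$, contrary to the bound $r\le 4g-1$ recalled in Section 1.
\end{proof}

\section{The general case}

In this section $Y$ is an arbitrary integral homology sphere.

\begin{proposition}\label{gen}
If $1$ is not a parameter, then $9\hh\ge 2r-18$.
\end{proposition}

\begin{proof}
There are parameters $k,n$ with $2\le k\le n<r/2$ and $kn\equiv\pm1\pmod r$.
Then $n^2\ge kn\ge r-1$. Put $y=r/(n+1)$. We have $y>3/2$, $y^2<r$, and
\begin{equation}\label{ry}
r-2y=y^2\,\frac{n^2-1}{r}\ge y^2-\frac{2y^2}{r}>y^2-2.
\end{equation}

Let $b$ be an integer with $0<b<y$. The residues $a_1,\dots,a_b$ of $n^2,\dots,bn^2$ modulo $r$
are distinct positive integers. Hence $2(a_1+\dots+a_{b-1})+a_b\ge b^2$, and \eqref{sum} gives
\[
\hh\ge h(bn)\ge b(n-1)-\frac{b^2(n^2-1)}{r}=(r-2y)\,\frac{b(y-b)}{y^2}.
\]

If $y\le3$, take $b=1$. Since $(y-1)/y^2\ge2/9$ on $[3/2,3]$, we get $9\hh\ge 2r-12$.

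If $y>3$, choose $b$ with $|y-2b|\le1$. Then $4b(y-b)\ge y^2-1$, and by \eqref{ry},
\begin{align*}
4(9\hh-2r)&\ge (r-2y)\,\frac{y^2-9}{y^2}-16y\\
&>y^2-16y-11=(y-8)^2-75.
\end{align*}
Thus the integer $9\hh-2r$ exceeds $-75/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Combine Proposition \ref{gen} with Lemma \ref{genus}.
\end{proof}

\section{Three-sphere case: types I and II}

In this section and the next, $K$ is a hyperbolic knot in $S^3$.
Here we suppose that $r=kl+\ep$, where $\ep=\pm1$, $\gcd(k,l)\le2$, and $k,l$ are parameters.
By Lemma \ref{not12} we may assume that $3\le k<l$.

For $0<i<k$ we have
\begin{equation}\label{near}
\frac{il^2}{r}=\frac{il}{k}-\ep\,\frac{il}{kr},\qquad 0<\frac{il}{kr}<\frac1k .
\end{equation}
Hence $\lfloor il^2/r\rfloor\le\lfloor il/k\rfloor$. Writing $\{x\}$ for the fractional part of $x$,
we deduce from \eqref{sum} that, for $0<b<k$,
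\begin{equation}\label{torus}
h(bl)\ge b(l-1)-\frac{b^2l}{k}+2\sum_{i=1}^{b-1}\Bigl\{\frac{il}{k}\Bigr\}+\Bigl\{\frac{bl}{k}\Bigr\}.
\end{equation}

\begin{lemma}\label{typeI}
If $\gcd(k,l)=1$, then $9\hh\ge2r$.
\end{lemma}

\begin{proof}
The fractional parts in \eqref{torus} are distinct positive multiples of $1/k$.
Therefore $h(bl)\ge(l-1)b(k-b)/k$ for $0<b<k$.

Fix $b=\lfloor(k-1)/2\rfloor$. Let $j=bl$ if $\ep=1$, and $j=r-(k-b)l$ if $\ep=-1$.
In either case
\[
br-k<jk<br,\qquad h(j)\ge (l-1)b(k-b)/k .
\]
Put $m=\lfloor l/k\rfloor\ge1$. Since $mk^2<r$, we have $\lfloor(j+ik)k/r\rfloor=b$ for
$1\le i\le m$, while $\lfloor jk/r\rfloor=b-1$. Applying \eqref{step} $m$ times with $n=k$, we get
\[
h(j+mk)=h(j)+m(k-1-2b)+1 .
\]
If $k$ is odd, this is at least $(l-1)(k^2-1)/(4k)+1$.
If $k$ is even, it is at least $(l-1)k/4-(l-1)/k+m+1$, which exceeds the integer $(l-1)k/4$.
In both cases $\hh\ge(l-1)\lfloor k^2/4\rfloor/k+1$. As $l-1\ge k\ge3$,
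\[
9\hh-2r\ge(l-1)\,\frac{k^2-9}{4k}-2k+7\ge\frac{k^2-8k+19}{4}>0. \qedhere
\]
\end{proof}

\begin{lemma}\label{typeII}
If $\gcd(k,l)=2$, then $9\hh\ge2r$ or $(r,k,l)=(23,4,6)$.
\end{lemma}

\begin{proof}
Write $k=2p$ and $l=2q$, where $2\le p<q$ are coprime. For $b=p$, \eqref{torus} gives
\[
h(pl)\ge p(2q-1)-pq+(p-1)=pq-1 .
\]
If $\ep=1$, then $\lfloor pl^2/r\rfloor=q-1$ by \eqref{near}, and the estimate improves to $pq$.
Thus $9\hh-2r\ge pq-2$ if $\ep=1$, and $9\hh-2r\ge pq-7$ if $\ep=-1$.
Only the case $pq=6$, $\ep=-1$ is left.
\end{proof}

In the remaining case we need the signature at a point which is not an $r$-th root of unity.

\begin{lemma}\label{r23}
If $(r,k,l)=(23,4,6)$, then $\gt(K)\ge6$.
\end{lemma}

\begin{proof}
The corresponding Berge knot is the $(2,11)$-cable of the trefoil. By Theorem \ref{list},
$\Delta_K$ is the product $\Phi_{22}\Phi_{12}$ of cyclotomic polynomials. Its roots are simple.
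So the function $u(x)=-\frac12\sigma_K(\exp(2\pi\sqrt{-1}\,x))$ on $(0,\frac12]$ vanishes near $0$,
and it is locally constant except for jumps of $\pm1$ at
\[
\tfrac1{22}<\tfrac1{12}<\tfrac3{22}<\tfrac5{22}<\tfrac7{22}<\tfrac9{22}<\tfrac5{12}.
\]
Lemma \ref{rec} gives $h(6)=4$, $h(10)=5$ and $h(9)=h(14)=5$.
Note that
\[
\tfrac7{22}<\tfrac9{23}<\tfrac9{22}<\tfrac5{12}<\tfrac{10}{23}.
\]
Hence the first five jumps are $+1$, and the last two have opposite signs.

The knot $K$ is fibered \cite{Ni1}, so its Seifert form is unimodular.
The polynomials $\Phi_{22}$ and $\Phi_{12}$ generate the unit ideal of $\mathbb{Z}[t]$.
Thus the Seifert form splits over $\mathbb{Z}$ as the orthogonal sum of the two primary
components of the monodromy. Let $V$ be the summand belonging to $\Phi_{12}$.
Since $\Phi_{12}(-1)=1$, the form $V+V^{T}$ is even and unimodular of rank $4$.
Its signature is divisible by $8$, and hence is zero.
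So the jumps of $u$ at $\frac1{12}$ and $\frac5{12}$ cancel.
It follows that the jump at $\frac9{22}$ is $+1$, and that $u=6$ on $(\frac9{22},\frac5{12})$.
Now apply Lemma \ref{genus}.
\end{proof}

\section{Three-sphere case: the remaining types}

For types III to VIII, a suitable parameter $l$ is close to a multiple of $k$, and this allows us to
evaluate \eqref{sum}. Suppose that
\begin{equation}\label{rel}
er=kl+\ep,\qquad l=Ak+\gamma,\qquad \ep=\pm1 .
\end{equation}
Then
\begin{equation}\label{square}
l^2=Aer+\delta,\qquad\text{where } \delta=\gamma l-\ep A .
\end{equation}
We will also use the notation
\[
Q(v)=9v(k-v)-2k^2=(3v-k)(2k-3v)=\tfrac14\bigl(k^2-9(k-2v)^2\bigr).
\]

\begin{lemma}\label{key}
Let $l$ be a parameter satisfying \eqref{rel} with integers $k$, $A$ and $e\ge3$. Assume one of
the following.
\begin{itemize}
\item[(a)] $A\ge2$, $\gamma=\pm1$ and $2k\ge3e+3$.
\item[(b)] $A=1$, $\gamma=-1$ and $k>2e$.
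\end{itemize}
Then $9\hh\ge2r$ or $(r,l)=(19,7)$.
\end{lemma}

\begin{proof}
Note that $k$ is prime to $e$, that $k\ge e+3$, and that $\delta$ has the sign of $\gamma$.
Let $b\ge1$ satisfy $eb\le k-2$. Then
\[
eb(l+A)\le(k-2)(l+A)\le kl-l-1<er .
\]
So $bl<r$ and $b|\delta|<r$. By \eqref{square}, for $1\le i\le b$ the number
$\lfloor il^2/r\rfloor$ equals $iAe$ if $\gamma=1$, and $iAe-1$ if $\gamma=-1$.
By \eqref{sum}, $h(bl)$ equals $Ab(k-eb)$ or $Ab(k-eb)-1$, respectively. Therefore
\begin{equation}\label{diff}
e\,\bigl(9h(bl)-2r\bigr)=
\begin{cases}
AQ(eb)-2k-2\ep & (\gamma=1),\\
AQ(eb)+2k-9e-2\ep & (\gamma=-1).
\end{cases}
\end{equation}
It suffices to find $b$ for which the right-hand side exceeds $-e$.

First suppose that $k>3e$. Since $k$ is prime to $e$, we can choose $b$ with $|k-2eb|\le e-1$.
Then $eb\le k-2$, and
\[
Q(eb)\ge\tfrac14(k-3e+3)(k+3e-3)\ge k+3e-3 .
\]
If $\gamma=1$, then $A\ge2$ and \eqref{diff} is at least $6e-8$.
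If $\gamma=-1$, it is at least $3k-6e-5$. Both numbers are positive.

Next suppose that $k<3e$, and take $b=1$. Put $s=3e-k\ge1$ and $t=2k-3e\ge3$.
Then $Q(e)=st$, $k=s+t$ and $3e=2s+t$. The required inequality becomes
\begin{align}
3Ast&>4s+5t+6\ep && (\gamma=1),\label{plus}\\
3Ast&>10s+2t+6\ep && (\gamma=-1).\label{minus}
\end{align}

Assume (a). If $s\ge2$, both inequalities hold because $t\ge3$.
If $s=1$, then $t\ge7$. So \eqref{minus} holds, and \eqref{plus} holds when $A\ge3$.
If $s=1$, $A=2$ and $\gamma=1$, then $k\equiv l\equiv-1\pmod e$.
Hence $\ep=-1$ by \eqref{rel}, and \eqref{plus} holds again.

Assume (b). Then $t\ge s+3$, so \eqref{minus} holds when $s\ge3$.
By \eqref{rel}, $e$ divides $s^2+s+\ep$.
If $s=2$, then $e$ is $5$ or $7$, so $t\ge11$ and \eqref{minus} holds.
If $s=1$, then $e=3$, $\ep=1$, $k=8$, $l=7$ and $r=19$.
\end{proof}

\begin{lemma}\label{typeVII}
If some parameter $n$ satisfies $n^2+n\equiv\pm1\pmod r$, then either $9\hh\ge2r$, or $r=19$ and
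$7$ is a parameter. This applies to types \textup{VII} and \textup{VIII}.
\end{lemma}

\begin{proof}
The number $r-1-n$ is also a parameter, and it satisfies the same congruence.
Let $l\le(r-1)/2$ be the smaller of the two, and put $k=l+1$. By Lemma \ref{not12}, $l\ge3$.
Write $kl+\ep=er$ with $\ep=\pm1$. Then $e$ is odd, and $k>2e$ since $2er\le k(r-1)+2<kr$.
Apply Lemma \ref{typeI} if $e=1$, and Lemma \ref{key}(b) if $e\ge3$.
\end{proof}

Two small cases are checked directly from \eqref{sum}:
\begin{equation}\label{two}
\begin{aligned}
&\text{if $r=32$ and $5$ is a parameter, then $h(15)=8$;}\\
&\text{if $r=37$ and $8$ is a parameter, then $h(16)=9$.}
\end{aligned}
\end{equation}
In both cases $9\hh\ge2r$.

\begin{lemma}\label{typeV}
For type \textup{V} with $d,e\ge2$, we have $9\hh\ge2r$.
\end{lemma}

\begin{proof}
Here $d\ge3$ is odd and $k=de-\eta\ge5$. Write
\[
r=Nk^2+\ep d^2e,\qquad \ep=\pm1 .
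\]
Since $d^2e<k^2$, we have $N\ge0$, and $N\ge1$ if $\ep=-1$.
Put $A=eN+\ep\ge1$, $\gamma=2\ep\eta$ and $l=Ak+\gamma$.
Then \eqref{rel} holds and $l$ is a parameter. Also $l\ge4$, for otherwise $(r,k)=(7,5)$ and
$2$ is a parameter.

Let $b'=(d-1)/2$. Then $2eb'\le k-1$, so
\[
eb'|\delta|\le(k-1)\Bigl(l+\frac A2\Bigr)<kl-l+\frac{l+2}{2}\le er .
\]
Thus $b'|\delta|<r$. Take $b=(d-\eta)/2$, which is $b'$ or $b'+1$.
Since $eb\le k-1$, we have $bl<r$. By \eqref{square}:
\begin{itemize}
\item if $\gamma=2$, then $\lfloor il^2/r\rfloor$ equals $iAe$ for $1\le i\le b'$, and is at most
$iAe+1$ for $i=b'+1$;
\item if $\gamma=-2$, then $\lfloor il^2/r\rfloor\le iAe-1$ for all $i\ge1$.
\end{itemize}
Set $\theta=0$ if $\ep=\eta=1$, and $\theta=1$ otherwise. Then \eqref{sum} gives
\begin{align*}
h(bl)&\ge Ab(k-eb)+\ep\eta b-\theta\\
&=N\,eb\,(k-eb)+\tfrac14\,\ep e(d^2-1)-\theta .
\end{align*}
Since $|k-2eb|=e-1$, we obtain
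\begin{equation}\label{V}
9\hh-2r\ge NQ+\tfrac14\,\ep e(d^2-9)-9\theta,
\end{equation}
where $Q=Q(eb)=\frac14\bigl(k^2-9(e-1)^2\bigr)>0$.

If $\ep=\eta=1$, the right-hand side of \eqref{V} is nonnegative.
If $N=0$, then $r=d^2e$, and $de-1$ and $de+1$ are both parameters.
So we may take $\ep=\eta=1$ in that case. Now let $N\ge1$.

Suppose that $d\ge5$. Then
\begin{align*}
4Q-e(d^2-9)&\ge d^2e(e-1)-2de-9e^2+27e-8\\
&\ge16e^2-8e-8\ge40,
\end{align*}
and the right-hand side of \eqref{V} is positive.

Suppose that $d=3$. If $\eta=-1$, then $Q=6e-2\ge10$, which suffices.
If $\eta=1$, then $Q=3e-2$. This leaves only $\ep=-1$ and $N(3e-2)\le8$, that is,
$(r,k)=(7,5)$, $(32,5)$ or $(37,8)$.
The first was excluded above, and the others are covered by \eqref{two}.
\end{proof}

\begin{lemma}\label{typeIX}
For types \textup{IX} and \textup{X}, we have $9\hh\ge2r$.
\end{lemma}

\begin{proof}
Write $n=|k|=11b\pm c$, where $b\ge0$, $c\in\{2,3\}$, and the sign is that of $k$. Then
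\[
r=22b^2\pm(4c+1)b+c-1 .
\]
The case $b=0$ gives $r\le2$, which is impossible.
If $b=1$, then $(r,n)$ is $(11,8)$, $(14,9)$, $(32,13)$ or $(37,14)$.
The first two have $3$ as a parameter and are covered by Lemma \ref{typeI}.
The last two are covered by \eqref{two}.

Let $b\ge2$. We have $bn<r$ and $n^2/r=\frac{11}2-(k+1)/(2r)$.
Hence $\lfloor in^2/r\rfloor\le\lfloor 11i/2\rfloor$ for $1\le i\le b$, and \eqref{sum} gives
\[
h(bn)\ge b(n-1)-\tfrac12(11b^2-b).
\]
Therefore
\begin{align*}
2(9\hh-2r)&\ge11b^2-9b\pm(2c-4)b-4(c-1)\\
&\ge11b^2-11b-8>0. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{all}
We have $9\hh\ge2r$, unless $r=19$ and $7$ is a parameter, or $r=23$ and $4$ is a parameter.
\end{proposition}

\begin{proof}
We go through the list in Theorem \ref{list}. Types I, II and VII to X are treated in
Lemmas \ref{typeI}, \ref{typeII}, \ref{typeVII} and \ref{typeIX}.

If $d=1$ or $e=1$ in type III, IV or V, then $r$ is congruent to $\pm k\pm1$ or $\pm2k\pm1$
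modulo $k^2$. So the class is also of type I or II.
We may thus assume that $d,e\ge2$, and Lemma \ref{typeV} completes type V.

In types III and IV, $e\ge3$ is odd. The number $2k-3e$ equals $(2d-3)e-2\eta$ in type III,
and $(d-3)e-\eta$ in type IV, where $d$ is odd. It is less than $3$ in only two situations.
One is type III with $k=5$ and $r\equiv\pm18\pmod{25}$.
The other is type IV with $d=3$, where $3$ divides $k-\eta$.
Both are also of type V with $d=3$.

So assume that $2k\ge3e+3$. In both types $er\equiv\pm k\pm1\pmod{k^2}$.
Hence \eqref{rel} holds with $\gamma=\pm1$, and $l$ is a parameter because $e<k$.
We have $A\ge1$, since $l\ne1$. If $A\ge2$, apply Lemma \ref{key}(a).
If $A=1$, then $l=k\pm1$, and Lemma \ref{typeVII} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{all} and Lemmas \ref{genus} and \ref{r23}, we have $2r\le9\gt(K)$ unless $r=19$
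and $7$ is a parameter. In that case the Berge knot of Theorem \ref{list} is the
$(-2,3,7)$-pretzel knot. So $g=5$ and $r=4g-1$.
A knot with a lens space surgery of order at least $4g-1$ is a Berge knot \cite[Theorem 1.2]{Ba}.
Hence $K$ is the pretzel knot.
\end{proof}

\section{The case of equality}

Let $x_1,x_2,\dots$ be the standard generators of the braid group. For $j\ge1$, let $K_j$ be the
closure of the $(3j+1)$-braid
\[
(x_1\cdots x_{3j-2})(x_1\cdots x_{3j})^2 .
\]
These are the Berge knots considered by Saito \cite[Proposition 4.2]{Sa}.
For $j\ge2$, $K_j$ is hyperbolic of genus $3j-1$, and $K_j(9j)$ is a lens space.
The knot $K_2$ is the $(-2,3,7)$-pretzel knot.

A \textit{null-homologous twist} is a $\pm1$-surgery on an unknotted circle whose linking number
with the knot is zero. A crossing change is an example.
McCoy \cite{Mc} proved that a knot which can be untied by $m$ such twists has $\gt\le m$.
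Baader, Banfield and Lewark \cite{BBL} showed that, in a closed $3$-braid, the double full twist
$(x_1x_2)^6$ can be replaced by $x_2^6$ by means of two null-homologous twists.
We follow their method for three-strand torus knots.

\begin{lemma}\label{upper}
$\gt(K_j)\le2j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
In the notation of Birman and Kofman \cite{BK}, $K_j$ is the $T$-link $T((3j-1,1),(3j+1,2))$.
By their duality for $T$-links, it equals $T((2,2),(3,3j-1))$, the closure of
$x_1^2(x_1x_2)^{3j-1}$. This braid is conjugate to $Z^jx_1x_2^{-1}$, where
\[
Z=(x_1x_2)^3=x_2^2x_1x_2^2x_1
\]
is the central full twist. Write $\sim$ for conjugacy. Then
\[
Zx_1x_2^{-1}\sim x_2^{-1}Zx_1=x_2x_1x_2^2x_1^2=x_1^2x_2x_1^3\sim x_1x_2^5 .
\]
In particular, $K_1$ is the $(2,5)$-torus knot, which is untied by two crossing changes.
For $j\ge2$, two null-homologous twists turn $Z^jx_1x_2^{-1}$ into
\[
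Z^{j-2}x_1x_2^5\sim Z^{j-1}x_1x_2^{-1}.
\]
That is, they turn $K_j$ into $K_{j-1}$. By induction, $K_j$ is untied by $2j$ null-homologous twists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $j\ge2$, Theorem \ref{main} applied to the slope $9j$ gives $\gt(K_j)\ge2j$.
Lemma \ref{upper} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The pretzel knot $K_2$ has $\gt=4$ and has lens space surgeries.
Suppose that $K$ is hyperbolic with $\gt(K)\le4$, that $K(r)$ is a lens space, and that $K$ is
neither $K_2$ nor its mirror image. Then $|r|\le18$ by Theorem \ref{main}.
Greene's inequality \cite[Theorem 1.4]{Gr},
\[
2g-1\le|r|-2\sqrt{(4|r|+1)/5},
\]
now gives $g\le5$. This contradicts \cite[Theorem 1.2]{SS}.
\end{proof}

\end{document}
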